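\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}
\title{Whitehead precovers without diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, including the construction of the model, of the
theorem of Eklof and Shelah that $\Q$ can fail to have a
${}^{\perp}\{\Z\}$-precover in a model of ZFC + GCH.
\end{abstract}

\maketitle

All groups in this paper are abelian. For a class $\mathcal C$ of groups put
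\begin{align*}
{}^{\perp}\mathcal C&=\{A:\Ext(A,C)=0\text{ whenever }C\in\mathcal C\},\\
\mathcal C^{\perp}&=\{A:\Ext(C,A)=0\text{ whenever }C\in\mathcal C\}.
\end{align*}
An \emph{$\mathcal F$-precover} of $M$ is a homomorphism from a member of
$\mathcal F$ to $M$ through which all such homomorphisms factor. For
$\mathcal F={}^{\perp}\mathcal C$, Eklof and Trlifaj showed that precovers
exist as soon as $\mathcal F^{\perp}=\{B\}^{\perp}$ for a single group $B$
\cite{ET1}, and that there is such a $B$ if $\mathcal C$ consists of
cotorsion groups \cite{ET2}. This leaves out the class
$\W={}^{\perp}\{\Z\}$ of Whitehead groups. If V = L, then $\W$ is the class
of free groups, by Shelah's theorem (see \cite{EM}), and so every group has a
$\W$-precover. Eklof and Shelah \cite{ES00,ES03} showed that ZFC + GCH does
not decide the matter:

\begin{theorem}\label{main}
If ZFC is consistent, then there is a model of ZFC + GCH in which $\Q$ has
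no $\W$-precover.
\end{theorem}

In such a model $\W^{\perp}$ is not of the form $\{B\}^{\perp}$. Our purpose
is to give a simpler proof of Theorem \ref{main}. It also yields the two
stronger statements which Eklof and Shelah established on the way.

\begin{theorem}\label{small}
The model can be chosen so that for each Whitehead group $B$ there is an
uncountable Whitehead group $G$ all of whose homomorphic images in $B$ are
finitely generated.
\end{theorem}

\begin{theorem}\label{ext}
The model can be chosen so that each Whitehead group $A$ of infinite rank
satisfies $\Ext(H_A,A)\neq0$ for some Whitehead group $H_A$ with
$|H_A|\le|A|^{+}$.
\end{theorem}

We use the following textbook facts \cite{EM}. Whitehead groups are
torsion-free, and the countable ones are free. The class $\W$ is closed under
subgroups and direct sums, and it contains the union of any continuous chain
whose first term and successive quotients are in $\W$ (Eklof's lemma). If
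$\Ext(H,G)=0$, then $\Ext(H,A)=0$ for every quotient $A$ of $G$. Both of the
next two deductions take place in ZFC.

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{small}]
Let $B\to\Q$ be a homomorphism with $B\in\W$, and take the corresponding $G$.
It contains a copy of $\Z^{(\omega)}$, which maps onto $\Q$, and this map
extends to $G$ because $\Q$ is divisible. The extension cannot factor through
$B$, since $\Q$ is not finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small} from Theorem \ref{ext}]
Let $H$ be the direct sum of the groups $H_A$, where $A$ runs over the
subgroups of $B$ of infinite rank. We apply the construction of \cite{ET1}.
Write $H=F/K$ with $F$ free, and let $\kappa>|K|$ be an infinite regular
cardinal. Build a continuous chain $\langle G_\alpha:\alpha<\kappa\rangle$ in
which $G_0$ is uncountable and free, and $G_{\alpha+1}$ is obtained by pushing
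out all homomorphisms $K\to G_\alpha$ simultaneously along $K\subseteq F$.
Each $G_{\alpha+1}/G_\alpha$ is a direct sum of copies of $H$, so the union
$G$ is Whitehead. Every homomorphism $K\to G$ lands in some $G_\alpha$ and
therefore extends to $F$; that is, $\Ext(H,G)=0$. Hence any homomorphic image
$A\subseteq B$ of $G$ satisfies $\Ext(H,A)=0$. By the choice of $H$, the group
$A$ has finite rank. It is then a countable Whitehead group, so it is free and
finitely generated.
\end{proof}

The work lies in Theorem \ref{ext}. For uncountable $A$, its proof in
\cite{ES00} divides according to whether $|A|$ is singular, the successor of
a regular cardinal, or the successor of a singular one. Each case combines a
structural analysis of $A$, based on diamond principles, with a $2$-adic
computation in a group built on two ladder systems. The model, in which
several uniformization and diamond principles must coexist, is obtained there
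by an appeal to standard methods. We know of no proof by another route; later
papers such as \cite{EST} and \cite{Cox} quote the result.

Our point is that no structural analysis of $A$ is needed. A counting argument
supplies many homomorphisms $A\to\Z$, and these carry the non-vanishing of Ext
from $\Z$ over to $A$. As a result $H_A$ depends only on the cofinality of
$|A|$. This is done in Section 1, which replaces all of \cite[\S2]{ES00}. So
little is then required of the groups $H_A$ that they can be forced directly,
and Sections 2 and 3 do this in full. We use no prediction principle, no
ladder system and no earlier consistency result, only the general theory of
iterated forcing.

Several ingredients are borrowed. Counting homomorphisms from a Whitehead
group goes back to Chase \cite{Ch}. The closure argument in Theorem
\ref{nonvan} is used for specially constructed groups $A$ in
\cite[\S1]{ES00} and \cite[\S3]{EST}. Trees of conditions are Shelah's device
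for forcing uniformization together with GCH \cite{Sh77,Sh80,Sh84} (see also
\cite{ES91}), and Section 3 is an algebraic version of that method. The
consistency of a Whitehead group $H$ with $\Ext(H,\Z^{(\omega)})\ne0$, which we
reprove, is from \cite{Sh80}. Adding a group generically and then splitting its
extensions is also the plan of \cite{ES02}.

\section{How to transfer Ext from $\Z$ to $A$}

The first lemma contains everything we need to know about $A$.

\begin{lemma}\label{dual}
Assume GCH. Let $A$ be a Whitehead group of infinite rank and let
$\sigma=\cf|A|$. There are epimorphisms $\pi_\alpha:A\to\Z$
$(\alpha<\sigma)$ such that each $a\in A$ satisfies $\pi_\alpha(a)=0$ for all
sufficiently large $\alpha$.
\end{lemma}

\begin{proof}
Let $\kappa=|A|$ and let $\{a_\xi:\xi<\kappa\}$ be a maximal independent
subset of $A$. Since $\Z[1/2]/\Z$ is divisible, there are $2^\kappa$
homomorphisms from $A$ to it, and since $A$ is Whitehead, they all lift to
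$\Z[1/2]$. A homomorphism $A\to\Z[1/2]$ which vanishes on a set of coset
representatives for $3A$ has $3$-divisible image, and so is zero. Thus
$2^\kappa\le\aleph_0^{|A/3A|}$. It follows that $A/3A$ is infinite and that
there are $2^{|A/3A|}=2^\kappa$ homomorphisms $A\to\Z/3\Z$. These also lift,
so there are $2^\kappa$ homomorphisms $A\to\Z$.

For $\nu<\kappa$ there are, by GCH, at most $\kappa$ functions from
$\{a_\xi:\xi<\nu\}$ to $\Z$. So two distinct homomorphisms $A\to\Z$ agree on
this set. Their difference, divided by a generator of its image, is an
epimorphism vanishing on the set. Now let $\nu$ run through an increasing
sequence of length $\sigma$ cofinal in $\kappa$. The resulting epimorphisms
are as required, because each $a\in A$ has a non-zero multiple in the span of
finitely many $a_\xi$.
\end{proof}

\begin{definition}
Let $\sigma$ be regular and uncountable. A group is
\emph{$\sigma$-obstructed} if it is the union of a continuous chain
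$\langle H_\alpha:\alpha<\sigma\rangle$ of subgroups of cardinality $<\sigma$
for which
\[
S=\{\alpha<\sigma:H_\beta/H_\alpha\notin\W\text{ for some }\beta>\alpha\}
\]
is stationary in $\sigma$.
\end{definition}

\begin{theorem}\label{nonvan}
Assume GCH. Let $A$ be a Whitehead group of infinite rank and let
$\sigma=\cf|A|$. Then $\Ext(H,A)\ne0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\sigma=\omega$ and $\Ext(H,\Z^{(\omega)})\ne0$;
\item[(b)] $\sigma>\omega$ and $H$ is $\sigma$-obstructed.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the $\pi_\alpha$ from Lemma \ref{dual}. In case (a) they are the
coordinates of a homomorphism $A\to\Z^{(\omega)}$. Its image is not finitely
generated, hence is isomorphic to $\Z^{(\omega)}$. So $\Z^{(\omega)}$ is a
quotient of $A$, and we are done.

In case (b), after passing to a club of indices, we may assume that
$H_{\alpha+1}/H_\alpha\notin\W$ for all $\alpha\in S$. Let $F_\alpha$ be the
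free group on the set $H_\alpha$, let $K_\alpha$ be the kernel of
$F_\alpha\to H_\alpha$, and let $F$ and $K$ be the unions of these chains, so
that $H=F/K$. The group $K_{\alpha+1}/K_\alpha$ embeds in the free group
$F_{\alpha+1}/F_\alpha$, with cokernel $H_{\alpha+1}/H_\alpha$. This has two
consequences. First, $K_{\alpha+1}=K_\alpha\oplus C_\alpha$ for some
$C_\alpha$, so $K=K_0\oplus\bigoplus_{\alpha<\sigma}C_\alpha$. Second, for
$\alpha\in S$ some homomorphism $c_\alpha:C_\alpha\to\Z$ has no extension to
$F_{\alpha+1}$ that vanishes on $F_\alpha$.

Choose $e_\alpha\in A$ with $\pi_\alpha(e_\alpha)=1$. Define $\psi:K\to A$ by
$\psi(x)=c_\alpha(x)e_\alpha$ for $\alpha\in S$ and $x\in C_\alpha$, and let
$\psi$ vanish on the other summands. Suppose that $\varphi:F\to A$ extends
$\psi$. Since $|F_\beta|<\sigma$, there is $g(\beta)<\sigma$ such that
$\pi_\alpha\varphi$ vanishes on $F_\beta$ for all $\alpha\ge g(\beta)$. Take a
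limit ordinal $\alpha\in S$ closed under $g$. Then $\pi_\alpha\varphi$
vanishes on $F_\alpha$ and extends $c_\alpha$, a contradiction.
\end{proof}

It remains to find a model containing Whitehead groups $H$ as in (a) and (b).
In the next section we produce the non-Whitehead groups that will serve as the
quotients $H_\beta/H_\alpha$. The argument is also a simple instance of the
one in Section 3.

\section{How to force the quotients}

Put $\T=\Q/\Z$ and let $m$ be $1$ or $\omega$. A \emph{lift} of a homomorphism
$\theta:H\to\T^{(m)}$ is a homomorphism $H\to\Q^{(m)}$ which induces $\theta$.
Thus $\Ext(H,\Z^{(m)})=0$ if and only if every such $\theta$ has a lift. If
$H$ is free, any lift of the restriction of $\theta$ to a direct summand
extends to a lift of $\theta$. A \emph{character} is a homomorphism to $\T$.

\begin{definition}
Let $\rho$ be an infinite regular cardinal. A \emph{$\rho$-pattern} is a free
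group $Y$ of cardinality $\rho$, together with a subgroup
$X=\bigoplus_{i<\rho}\Z x_i$, such that $Y/X\notin\W$ but
$X_l=\bigoplus_{i<l}\Z x_i$ is a direct summand of $Y$ for each $l<\rho$.
\end{definition}

In the \emph{standard} $\omega$-pattern, $Y$ is free on $\{y_n:n<\omega\}$ and
$x_n=2y_{n+1}-y_n$. Here $Y/X\cong\Z[1/2]$, and
$x_0,\dots,x_{l-1},y_l,y_{l+1},\dots$ is a basis of $Y$ for each $l$. We need
the following form of the usual diagonal argument that $\Z[1/2]\notin\W$.

\begin{lemma}\label{diag}
In the standard pattern, let $\theta:X\to\T^{(m)}$ be a homomorphism and let
$\Psi$ be a set of homomorphisms $X\to\Q^{(m)}$. Suppose that either $m=1$ and
$|\Psi|=1$, or $m=\omega$ and $\{\psi(x_n):\psi\in\Psi\}$ is finite for each
$n$. Then $\theta$ has an extension to $Y$ none of whose lifts extends a
member of $\Psi$.
\end{lemma}

\begin{proof}
List $\Q^{(m)}$ as $\{v_n:n<\omega\}$. Put $\theta(y_0)=0$. We must choose
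$\theta(y_{n+1})$ recursively so that
$2\theta(y_{n+1})=\theta(y_n)+\theta(x_n)$. There are two choices if $m=1$ and
infinitely many if $m=\omega$. The homomorphisms $Y\to\Q^{(m)}$ which extend a
member of $\Psi$ and send $y_0$ to $v_n$ take one value at $y_{n+1}$ in the
first case, and finitely many in the second. Choose $\theta(y_{n+1})$
different from the cosets of these values.
\end{proof}

From now on assume GCH, and fix an infinite cardinal $\mu$ and
$\lambda=\mu^+$. Stronger conditions are smaller. Consider the game in which
two players build a descending sequence of conditions, player Even moving at
the even stages, limits included, and opening with the trivial condition. A
forcing is \emph{$\lambda$-strategically closed} if Even has a strategy for
continuing through all stages $<\lambda$. Such a forcing adds no
$\mu$-sequences of ordinals.

Let $\bS$ consist of the pairs $b=(H^b,\theta^b)$, where $H^b$ is a free group
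whose underlying set is an ordinal $<\lambda$ (with neutral element $0$) and
$\theta^b:H^b\to\T^{(\omega)}$ is a homomorphism. Put $c\le b$ if $H^b$ is a
direct summand of $H^c$ and $\theta^c$ extends $\theta^b$. Whenever we enlarge
a group, we tacitly rename the new elements so that the underlying set is
again an ordinal. We have $|\bS|=\lambda$. The union of a generic filter is a
group $H$ on the set $\lambda$, with a homomorphism $\theta:H\to\T^{(\omega)}$.

A descending sequence in $\bS$ is \emph{continuous} if each term of limit
index is the union of the earlier terms. If such a sequence has limit length
$<\lambda$, its union is a lower bound, since the union of the groups is the
direct sum of the first group and the successive complements. So $\bS$ is
$\lambda$-strategically closed.

Patterns give other lower bounds. Suppose that we have a $\rho$-pattern with
$\rho<\lambda$, and a continuous descending sequence
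$\langle b_i:i<\rho\rangle$ with
\begin{equation}\label{step}
H^{b_{i+1}}=H^{b_i}\oplus\Z x_i\oplus C_i ,
\end{equation}
where we identify the elements $x_i$ with those of the pattern. The union of
the groups is $X\oplus C$, where $C=H^{b_0}\oplus\bigoplus_{i<\rho}C_i$. Each
$H^{b_i}$ is the sum of $X_i$ and a summand of $C$, so it is a summand of the
free group $Y\oplus C$. Hence $Y\oplus C$, with any homomorphism extending
$\bigcup_i\theta^{b_i}$, is a lower bound of the sequence. We call it a
\emph{twisted bound}. Twisted bounds exist because $\T^{(\omega)}$ is
divisible.

\begin{lemma}\label{pattern}
The forcing $\bS$ adds a $\lambda$-pattern. A $\lambda$-pattern remains one
after any $\lambda$-strategically closed forcing.
\end{lemma}

\begin{proof}
We first show that the generic group $H$ is not Whitehead. Suppose that $b_0$
forces $\dot\psi$ to lift the first coordinate of $\theta$. Obtain $b_{n+1}$
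from $b_n$ by adjoining a summand $\Z x_n$ and then deciding $\dot\psi(x_n)$.
The decided values define a homomorphism $\psi:X\to\Q$. Form a twisted bound
for the standard pattern, choosing the first coordinate of its homomorphism on
$Y$ by Lemma \ref{diag} with $\Psi=\{\psi\}$. This bound forces that
$\dot\psi\res Y$, which lies in the ground model, is a lift extending $\psi$.
That is a contradiction.

In the extension, let $Y$ now be the free group on the set $H$, and let
$\{x_i:i<\lambda\}$ be a basis of the kernel $X$ of $Y\to H$. Each $X_l$ lies
in the summand $Y'$ of $Y$ which is free on the set $H^b$, for some $b$ in the
generic filter. Since $Y'/(X\cap Y')\cong H^b$ is free, $X\cap Y'$ is a
summand of $Y$. Also $X_l$ is a summand of $X$, hence of $X\cap Y'$. So we
have a $\lambda$-pattern.

For the second assertion, fix a character of $Y/X$ with no lift. If some
condition forced it to have one, Even's opponent could start from this
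condition and decide the $\lambda$ values of the lift one at a time. The
decided values would form a lift in the ground model.
\end{proof}

\section{Whitehead groups by iterated lifting}

Now we add a group by $\bS$ and then lift all of its characters.

\begin{theorem}\label{force}
Assume GCH. Let $\lambda=\mu^+$ and $\rho=\cf\mu$, and suppose that there is a
$\rho$-pattern. Then some $\lambda$-strategically closed,
$\lambda^+$-c.c.\ forcing $\bP$, with a dense subset of size $\lambda^+$, adds
a $\lambda$-obstructed Whitehead group $H$. If $\lambda=\aleph_1$, then also
$\Ext(H,\Z^{(\omega)})\neq0$ in the extension.
\end{theorem}

We define forcings $\bP_\xi$ for $1\le\xi\le\lambda^+$ by recursion, together
with $\bP_\xi$-names $\dot\chi_\xi$ ($\xi<\lambda^+$) for characters of the
generic group $H$. A condition in $\bP_\xi$ is a function $p$ such that
\begin{itemize}
\item $0\in\dom p\subseteq\xi$ and $|\dom p|\le\mu$;
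\item $p(0)=(H^p,\theta^p)$ is an element of $\bS$, the \emph{stem} of $p$;
\item for $0<j\in\dom p$, $p(j)$ is a nice $\bP_j$-name for a subset of
$\lambda\times\Q$, and $p\res j$ is a condition in $\bP_j$ forcing that $p(j)$
is a lift of $\dot\chi_j\res H^p$.
\end{itemize}
Put $q\le p$ if $\dom q\supseteq\dom p$, $q(0)\le p(0)$, and
$q\res j\Vdash q(j)\supseteq p(j)$ whenever $0<j\in\dom p$. Let
$\bP=\bP_{\lambda^+}$.

When we specify a name by a description, we mean a fixed name which fits the
description in every generic extension in which some object does. So the name
depends only on the data in the description. We use two operations on
$\bP_\xi$. For each, induction on the coordinates shows that the result is a
condition with the stated property.

\smallskip
\emph{Amalgams.} Suppose that $1\le j\le\xi$ and $q\res j\le p\res j$. Let
$q*_jp$ have domain $\dom p\cup\dom q$ and agree with $q$ below $j$. At
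$k\ge j$ let it name a lift of $\dot\chi_k\res H^q$, extending $p(k)$ if
$k\in\dom p$. Such a lift exists because $H^p$ is a summand of the free group
$H^q$. Then $q*_jp\le p$.

\smallskip
\emph{Limits.} Consider a descending sequence of limit length $<\lambda$ whose
stems form a continuous sequence. Its \emph{limit} is obtained by taking the
union of the domains, the union of the stems, and at each other coordinate the
name for the union of the lifts. It is a lower bound.

\smallskip
By the first operation, $\bP_j$ is a complete suborder of $\bP_\xi$, and if
$p$ decides the value of a $\bP_j$-name, then so does $p\res j$. By the
second, each $\bP_\xi$ is $\lambda$-strategically closed.

Call $p$ \emph{concrete} if all its names are check names. Concrete conditions
are dense. Indeed, given $p_0$, choose $p_{n+1}\le p_n$ deciding all the names
in $p_n$. If $p$ is the limit, then each $p\res j$ decides $p(j)$, so $p$ is
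equivalent to a concrete condition. There are $\lambda^+$ concrete conditions,
with at most $\lambda$ possible values at each coordinate. If two of them
agree on their common domain, their union is a common extension. Since
$\lambda^\mu=\lambda$, the $\Delta$-system lemma gives the $\lambda^+$-c.c.

Consequently every subset of $\lambda\times\T$ in the extension has a nice
name made of concrete conditions from some $\bP_\xi$ with $\xi<\lambda^+$, and
there are only $\lambda^+$ such names. By the usual bookkeeping, we choose the
$\dot\chi_j$ so that they name all characters of $H$. Since each $H^p$ is
free, the conditions with $j$ in their domain are dense, and the generic
object at coordinate $j$ is a lift of $\chi_j$. Thus \emph{$H$ is forced to be
Whitehead}.

\medskip
To show that $H$ is obstructed we want twisted bounds as stems. The difficulty
is that the lifts already chosen on $X$ must extend to $Y$, while
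$\chi_j\res Y$ is not known in advance. So we keep all possibilities open until
the end.

Fix a $\rho$-pattern, the standard one if $\rho=\omega$. Put $I=\{0,1\}$ if
$\rho=\omega$, and $I=\Z$ otherwise. Then:
\begin{itemize}
\item[$(\dagger)$] if $\chi$ is a character of $Y$ and $l<\rho$, every lift of
$\chi\res X_l$ extends to a lift $\psi$ of $\chi$ with
$\lfloor\psi(x_i)\rfloor\in I$ for all $i\ge l$.
\end{itemize}
For $I=\Z$ this holds because $X_l$ is a summand. In the standard pattern,
choose representatives $\psi(y_l),\psi(y_{l+1}),\dots$ in turn so that
$0\le2\psi(y_{i+1})-\psi(y_i)<2$.

Let $J=\lambda^+\setminus\{0\}$. The letters $s,t$ denote functions
$J\times\rho\to I$, which we regard as matrices with rows indexed by $J$. Let
$w\subseteq J\times\rho$ with $|w|<\mu$. A \emph{$w$-tree} is a family
$\langle p_s\rangle$ of conditions in $\bP$, indexed by all matrices $s$ and
having a common domain, such that
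\[
p_s\res j\ \text{ depends only on }\ s\res(w\cap(j\times\rho))
\qquad(1\le j\le\lambda^+).
\]
In particular the $p_s$ have a common stem. The number of restrictions
$s\res w$ is at most $\mu$, by GCH, and is finite if $\mu=\omega$.

\begin{lemma}\label{tree}
Let $\langle p_s\rangle$ be a $w$-tree, and let $D$ be open and dense below
each $p_s$. There is a $w$-tree $\langle q_s\rangle$ with $q_s\le p_s$ and
$q_s\in D$ for all $s$.
\end{lemma}

\begin{proof}
Fix $t$ and choose $q\le p_t$ in $D$. For each $s$, let $j(s)$ be the first
row in which $s\res w$ and $t\res w$ differ, or $\lambda^+$ if there is none.
Then $q\res j(s)\le p_t\res j(s)=p_s\res j(s)$, so we can replace $p_s$ by
$q*_{j(s)}p_s$. The new conditions all have domain $\dom q$. They form a
$w$-tree, because the rows $\le k$ of $s\res w$ determine both $p_s(k)$ and
whether $k<j(s)$. The new condition with index $t$ is $q$. Do this in turn for
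each of the at most $\mu$ restrictions $t\res w$, taking limits separately for
each $s$ at limit stages.
\end{proof}

Given $p\in\bP$, we construct $w_i$-trees $\langle p^i_s\rangle$ for $i<\rho$,
with $p^i_s$ descending in $i$. Write $b_i$ for the stem and $d_i$ for the
domain of the $i$th tree. Fix an increasing sequence of ordinals
$\langle\mu_i:i<\rho\rangle$ cofinal in $\mu$. As soon as $d_i$ is known,
choose a surjection $f_i:\mu\to d_i$, and put
\[
u_i=\{f_k(\nu):k\le i,\ \nu<\mu_i\}\setminus\{0\},\qquad
w_i=\{(j,k):k<i,\ j\in u_k\}.
\]
Then $|w_i|\le|i\times i\times\mu_i|<\mu$ and $u_i\subseteq d_i$, and the sets
$u_i$ increase with union $u=\bigcup_{i<\rho}d_i\setminus\{0\}$.

Start with $p^0_s=p$, and take limits at limit stages. To pass from $i$ to
$i+1$, first enlarge the stem to $H^{b_i}\oplus\Z x_i$, with $\theta(x_i)=0$.
For $0<j\in d_i$, extend the lift $p^i_s(j)$ by sending $x_i$ to the
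representative of $\dot\chi_j(x_i)$ whose integer part is
\begin{equation}\label{digit}
s(j,i)\ \text{ if }j\in u_i,\qquad 0\ \text{ otherwise}.
\end{equation}
This gives a $w_{i+1}$-tree. Obtain $\langle p^{i+1}_s\rangle$ from it by
Lemma \ref{tree}, for a set $D_i$ which is open and dense below $p$ and which
we are free to choose at this point. The stems $b_i$ form a continuous
sequence satisfying (\ref{step}).

\begin{lemma}\label{branch}
For every twisted bound $b$ of $\langle b_i:i<\rho\rangle$ there are a matrix
$s$ and a condition $r$ such that $r(0)\le b$ and $r\le p^i_s$ for all
$i<\rho$.
\end{lemma}

\begin{proof}
Let $\langle j_\alpha:\alpha\le\varepsilon\rangle$ list $u\cup\{\lambda^+\}$ in
increasing order; so $\varepsilon<\lambda$. We choose the rows $j_\alpha$ of
$s$ one at a time, entries not mentioned being $0$. Along with them we choose
descending conditions $r_\alpha\in\bP_{j_\alpha}$ such that
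\[
r_\alpha\le p^i_s\res j_\alpha\quad\text{for all }i<\rho .
\]
The right side depends only on the rows chosen before stage $\alpha$. Let
$r_0$ consist of the stem $b$ alone. At limit stages take limits; the
inequality persists because every non-zero coordinate of $p^i_s\res j_\alpha$
is some $j_\beta$ with $\beta<\alpha$.

Suppose that $r_\alpha$ is given and $\alpha<\varepsilon$. Put $j=j_\alpha$,
and let $l$ be least with $j\in u_l$. As $w_l$ does not meet row $j$, the name
$p^l_s(j)$ is already determined. Take $r'\le r_\alpha$ in $\bP_j$ deciding
both $p^l_s(j)$ and $\dot\chi_j\res Y$. By $(\dagger)$, the decided character
of $Y$ has a lift $\psi$ which agrees on $X_l$ with the decided value of
$p^l_s(j)$, and for which we may put
\[
s(j,i)=\lfloor\psi(x_i)\rfloor\in I\qquad(l\le i<\rho).
\]
Now $r'$ forces that $\bigcup_{i\ge l}p^i_s(j)$ is a lift of
$\dot\chi_j\res(X\oplus C)$ which, by (\ref{digit}), agrees with $\psi$ on all
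of $X$. Together with $\psi$ it defines a lift on $Y\oplus C=H^b$, and this
extends to $H^{r'}$. Append a name for the extension to $r'$ at coordinate $j$
to get $r_{\alpha+1}$. Finally put $r=r_\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{force}]
We have checked the properties of $\bP$ and shown that $H$ is Whitehead. Let
$H_\alpha$ be the subgroup of $H$ generated by the ordinals below $\alpha$,
and suppose that $p$ forces $\dot E$ to be a club in $\lambda$. Carry out the
construction above, with $D_i$ the set of those $q$ which force
$\gamma\in\dot E$ for some ordinal $\gamma\in H^q\setminus H^{b_i}$. Apply
Lemma \ref{branch} to any twisted bound, and let $\delta<\beta$ be the
underlying sets of $X\oplus C$ and $Y\oplus C$. Then $r$ forces that $\dot E$
is unbounded in $\delta$, so that $\delta\in\dot E$. It also forces that
$H_\beta/H_\delta\cong Y/X$. This group is still not Whitehead, as no
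$\mu$-sequences are added. So $H$ is $\lambda$-obstructed.

Now let $\lambda=\aleph_1$, and suppose that $p$ forces $\dot\psi$ to lift the
generic homomorphism $\theta:H\to\T^{(\omega)}$. This time let $D_n$ consist of
the conditions which decide $\dot\psi(x_n)$. Let $\psi_s:X\to\Q^{(\omega)}$
send each $x_n$ to the value decided by $p^{n+1}_s$. Each tree has only
finitely many distinct members, so Lemma \ref{diag} applies to the set $\Psi$
of all $\psi_s$. It yields a twisted bound $b$ such that no lift of
$\theta^b\res Y$ extends any $\psi_s$. But for $r$ and $s$ as in Lemma
\ref{branch}, $r$ forces that $\dot\psi\res Y$, which lies in the ground
model, is such a lift. So $\theta$ has no lift, and
$\Ext(H,\Z^{(\omega)})\ne0$.
\end{proof}

To finish, we do this at every successor cardinal.

\begin{proof}[Proof of Theorem \ref{ext}]
Start with a model of V = L without inaccessible cardinals, cutting the
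universe at the first one if necessary. Then GCH holds, and every uncountable
regular cardinal is a successor. Force with the Easton support iteration which,
at each infinite successor cardinal $\lambda$, uses first $\bS$ and then the
forcing $\bP$ given by Theorem \ref{force} in the resulting model.

Stage $\lambda$ is $\lambda$-strategically closed and $\lambda^+$-c.c., with a
dense subset of size $\lambda^+$. So the usual factorization applies (see
\cite[\S7]{Cu}, and \cite{Fr} for class forcing). For each regular $\kappa$,
the stages $<\kappa$ have a dense subset of size at most $\kappa$; the stages
$\le\kappa$ form a $\kappa^+$-c.c.\ forcing with a dense subset of size at most
$\kappa^+$; and the remaining stages form a $\kappa^+$-strategically closed
forcing. Hence the iteration and its initial segments preserve ZFC,
cofinalities and GCH, and no $\kappa$-sequences are added after stage $\kappa$.

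The pattern needed at stage $\lambda=\mu^+$ is available. Indeed,
$\rho=\cf\mu$ is either $\omega$ or a successor cardinal below $\lambda$. In
the second case, by Lemma \ref{pattern}, a $\rho$-pattern was added in the
first half of stage $\rho$ and has survived.

So stage $\lambda$ adds a group as in Theorem \ref{force}. It keeps the
properties stated there, because later stages add no $\lambda$-sequences. Let
$A$ be a Whitehead group of infinite rank in the final model, and let $H_A$ be
the Whitehead group added at stage $\lambda=\max(\aleph_1,\cf|A|)$. Then
$|H_A|=\lambda\le|A|^+$, and $\Ext(H_A,A)\ne0$ by Theorem \ref{nonvan}.
\end{proof}

\end{document}
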